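\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bbm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\fillast\scshape}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand\labelenumi{(\textit{\roman{enumi}})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Homb}{\Hom^\bullet}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\HH}{\mathscr{H}}
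\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\qbc}[2]{\begin{bsmallmatrix}#1\\#2\end{bsmallmatrix}}

\title{\Large\textbf{Integral extensions between infinite dihedral Wakimoto sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complex of morphisms between any two Wakimoto sheaves in the Hecke category of type $\tilde A_1$, up to homotopy and with coefficients in any integral domain. It is a direct sum, indexed by partitions, of Koszul complexes on cyclotomic polynomials, each multiplied by an explicit complex with at most three terms. We deduce all the extension groups over $\ZZ$ and over fields of any characteristic. Earlier computations were confined to characteristic zero or to the antispherical quotient.
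\end{abstract}

\section{Introduction}

Much of the representation theory of an affine Hecke algebra rests on Bernstein's commutative subalgebra, which has a basis indexed by the translations of the affine Weyl group.

In the homotopy category of the Hecke category $\HH$, this basis lifts to a family of invertible complexes $\Theta_\lambda$, the \emph{Wakimoto sheaves}. The lift brings information that the algebra does not see, namely the extension groups $\Hom(\Theta_\lambda,\Theta_\mu[j])$. These are graded modules over the polynomial ring $R$ of the realization, and they depend on the characteristic of the coefficients.

Maltoni \cite{Mal} studied these groups in type $\tilde A_1$. He computed them over fields of characteristic zero in which no quantum number vanishes. For general coefficients he reduced the problem to an explicit dg module, whose cohomology he left open. His main theorem treats the antispherical quotient of $\HH$, where the polynomials of positive degree act by zero. More recently he constructed a spectral sequence for morphisms between Rouquier complexes \cite{Mal26}. It restricts the degrees in which extensions can occur, but does not determine them.

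In this paper we compute the extension groups in $\HH$ itself, with their grading and their $R$-module structure, and with no restriction on the characteristic. There are two ingredients.

\subsection{Filtered bimodules}
The elements of the infinite dihedral group are the alcoves of a line, so they are totally ordered. We filter Bott--Samelson bimodules by their support in this order, and let the structure algebra of Kostant and Kumar \cite{KK} act on the filtration. Such filtrations, and their behavior under wall crossing, come from the work of Fiebig and Lanini \cite{FL} and of Abe \cite{Abe2}.

We find a small commutative algebra $U$ of operators shifting the filtration. It is a quantum divided power algebra with one square root adjoined. Bott--Samelson bimodules turn out to be acyclic for $U$, by an argument modeled on good filtrations for algebraic groups (compare \cite{CPSK}). Hence extensions between Wakimoto sheaves are cohomology groups of $U$. A description of this kind is suggested by the coherent realization of the affine Hecke category \cite{Bez}, although we do not use it. Generalized binomial coefficients were found in the cohomology of rank two flag varieties by Kitchloo \cite{Kit}.

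\subsection{Divided powers}
The cohomology of the quantum divided power algebra with trivial coefficients computes the homology of braid groups with coefficients in Laurent polynomials; see Markaryan \cite{Mar}, Callegaro \cite{Cal} and, for $q=1$, Weinstein \cite{Wei}. The antispherical problem amounts to this same computation. For the Hecke category we need coefficients in a nontrivial module, on which $U$ acts through products of roots. We use Tate's resolution for complete intersections \cite{Tate}, and show that the resulting complex splits according to partitions. The idea of indexing the answer by partitions whose parts divide one another, with a Koszul complex attached to each, is due to Maltoni \cite[\S5.6]{Mal}.

\subsection{Results}\label{ss_results}
Let $W=\langle s,t\rangle$ be the infinite dihedral group, $\kk$ an integral domain and $q\in\kk^\times$. Let $\hh$ be a realization of $W$ over $\kk$, satisfying Demazure surjectivity, such that
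\begin{equation}\label{eq_cartan}
\langle\alpha_s,\alpha_t^\vee\rangle=\langle\alpha_t,\alpha_s^\vee\rangle=-(q+q^{-1}).
\end{equation}
The Cartan matrix of type $\tilde A_1$ is the case $q=1$. The roots need not be linearly independent. We study the complexes of graded left $R$-modules
\[
E_n:=\Homb(\un,\underbrace{F_tF_sF_t\cdots}_{n\text{ factors}}),\qquad n\ge1,
\]
where $F_s$ and $F_t$ are the elementary Rouquier complexes. For $m\ge1$ one has $\Hom(\Theta_a,\Theta_{a+m}[j])=H^j(E_{2m})$.

Put $O=\ZZ[q^{\pm1}]$ and $A=O[\alpha_s,\alpha_t]$, where $q,\alpha_s,\alpha_t$ are now indeterminates. Thus $R$ is an $A$-algebra. Let $[i]$ be the balanced quantum numbers and let $\phi_d\in O$, for $d\ge2$, be their cyclotomic factors. We set
\[
\gamma_i:=[i]\alpha_t+[i-1]\alpha_s\quad(i\in\ZZ),\qquad \phi_1:=\delta:=q\alpha_t+\alpha_s.
\]
The $\gamma_i$ are the real roots up to sign. For $q=1$, the element $\delta$ is the imaginary root.

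For a partition $\lambda$, write $|\lambda|$ for the sum of its parts, $\#\lambda$ for their number and $m_1(\lambda)$ for the number of parts equal to $1$. If $d_1,\dots,d_r$ are its distinct parts, let
\[
K^\lambda:=K(\phi_{d_1},\dots,\phi_{d_r})[-2\#\lambda]\big(2|\lambda|+2m_1(\lambda)\big).
\]
Here $K(\dots)$ is the Koszul complex ending in degree zero, $[\cdot]$ is the cohomological shift and $(\cdot)$ is the grading shift. Let $\hat P(c)$ be the set of partitions of $c\ge0$ in which each part divides the preceding one. Parts equal to $1$ are allowed, and $\hat P(0)=\{\emptyset\}$.

For $0\le c<n/2$ we define ideals of $A$. If $n=2m+1$, let $I_{n,c}:=(\gamma_{m+c+1})$. If $n=2m$, let $g_k:=\qbc{m-c}{k}\gamma_{m+c+1}\gamma_{m+c+2}\cdots\gamma_{m+c+k}$ and
\[
I_{n,c}:=([m-c]\delta,\,g_1,\dots,g_{m-c}),\qquad I^d_{n,c}:=(g_d,\dots,g_{m-c}).
\]
For $\lambda\in\hat P(c)$ put
\[
P_{n,\lambda}:=\begin{cases}
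(I_{n,c}/I^d_{n,c})[1]&\text{if $\lambda\ne\emptyset$ has smallest part $d$ and $2d\mid n$,}\\
A/I_{n,c}&\text{otherwise.}
\end{cases}
\]
Let $P^{n,\lambda}$ be the $A$-dual of a finite graded projective resolution of $P_{n,\lambda}$. It can be taken in degrees $0,1,2$. Locally on $O$, Lemma~\ref{lem_HB} gives it explicitly by a bidiagonal matrix.

\begin{thm}\label{thm_main}
For every $n\ge1$ there is a homotopy equivalence of complexes of graded $R$-modules
\[
E_n(n)\;\simeq\;R\otimes_A\bigoplus_{0\le c<n/2}\ \bigoplus_{\lambda\in\hat P(c)}K^\lambda\otimes_AP^{n,\lambda}.
\]
\end{thm}

Over a field the right hand side splits further into complexes of rank two or four, and Theorem~\ref{thm_field} gives their multiplicities. Suppose for instance that $q=1$, that $\kk$ is a field of characteristic $p>0$ and that $\alpha_s,\alpha_t$ are linearly independent. Then, up to a grading shift,
\[
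\Hom(\Theta_{-m},\un[1])\cong R\big/\big(\alpha_t^p-\alpha_t\delta^{p-1}\big)^{p^{\nu-1}}
\]
if $p^\nu>1$ is the exact power of $p$ dividing $m$, and this group is zero if $p\nmid m$. Table~\ref{tab_two} shows the first cases for $p=2$. The groups over $\ZZ$ are given in Corollary~\ref{cor_Z}.

\begin{table}[h]
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
m\backslash j&1&2&3&4&5&6&7&8\\
\hline\hline
1&&\bar R&&&&&&\\
\hline
2&R/\Pi&M&&\bar R&&&&\\
\hline
3&&\bar R&\bar R&\bar R^{2}&&\bar R&&\\
\hline
4&R/\Pi^2&M\oplus R/\Pi&M&M\oplus\bar R&\bar R&\bar R^{2}&&\bar R\\
\hline
\end{array}
\]
\caption{$\Hom(\Theta_{-m},\un[j])$ in characteristic $2$, with grading shifts omitted. Here $\bar R=R/(\alpha_s,\alpha_t)$, $\Pi=\alpha_s\alpha_t$ and $M=R/\alpha_s\oplus R/\alpha_t$.}\label{tab_two}
\end{table}

In \S\ref{sec_asph} we return to the antispherical category, where our resolution leads to two corrections of the formula stated in \cite{Mal}. That section allows any Cartan matrix. In the Hecke category itself we treat only the Cartan matrices \eqref{eq_cartan}.

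\section{Setup}

\subsection{Notation}
Roots have degree $2$, and $M(1)^i=M^{i+1}$. The symbol $\Hom$ collects the morphisms of all degrees. Homological degree $i$ means cohomological degree $-i$. The Koszul complex $K(f_1,\dots,f_r)$ is the tensor product of the complexes $f_i\colon A(-\deg f_i)\to A$, placed in cohomological degrees $-1$ and $0$. We keep the same symbol after extending scalars. Intervals $[j,l]$ are intervals of integers.

For $m\in\ZZ$ let $s_m=t$ if $m$ is odd and $s_m=s$ if $m$ is even. Define $w_m\in W$ by $w_0=1$ and $w_m=w_{m-1}s_m$. This identifies $W$ with $\ZZ$. For $\sigma\in\{s,t\}$ we define $m\sigma$ by $w_{m\sigma}=w_m\sigma$. The reflections are the elements $w_iw_{i-1}^{-1}$, and left multiplication by $w_iw_{i-1}^{-1}$ is the map $m\mapsto 2i-1-m$.

The root of this reflection is $w_{i-1}(\alpha_{s_i})=\gamma_i$. Indeed the two sides agree for $i=0,1$ and satisfy the recursion $\gamma_{i+1}+\gamma_{i-1}=[2]\gamma_i$. We will use the identities
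\begin{equation}\label{eq_roots}
[a]\gamma_{i+1}-[a-1]\gamma_i=\gamma_{i+a},\qquad q\gamma_{i+1}-\gamma_i=q^i\delta.
\end{equation}
In the basis $\alpha_t,\alpha_s$, the pair $\gamma_i,\delta$ has determinant $q^{1-i}$ and the pair $\gamma_i,\gamma_j$ has determinant $[j-i]$. So $\delta$ and the $\gamma_i$ are pairwise non-associate primes of $A$, and
\begin{equation}\label{eq_koszul}
K(\delta,\gamma_i)\cong K(\alpha_s,\alpha_t).
\end{equation}

\subsection{Quantum numbers}
For $d\ge2$ we have $\phi_d=q^{-\varphi(d)}\Phi_d(q^2)$, where $\Phi_d$ is the usual cyclotomic polynomial. The number $[k]$ is the product of the $\phi_d$ with $d\mid k$ and $d\ge2$, so that
\begin{equation}\label{eq_fact}
[k]!=\prod_{d\ge2}\phi_d^{\lfloor k/d\rfloor}.
\end{equation}
For a prime ideal $\pp\subset O$ let $\cD(\pp):=\{d\ge2\mid\phi_d\in\pp\}$. Suppose this set is nonempty, with least element $\ell$. By the standard description of the roots of $\Phi_d$, it is $\{\ell\}$ if $O/\pp$ has characteristic zero, and $\{\ell,\ell p,\ell p^2,\dots\}$ if $O/\pp$ has characteristic $p$. In all cases
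\begin{equation}\label{eq_chain}
\cD(\pp)\text{ is totally ordered by divisibility.}
\end{equation}
The next lemma is the quantum form of a classical fact about binomial coefficients.

\begin{lem}\label{lem_gcd}
For $k\ge2$ there are $c_{k,i}\in O$ with $\sum_{0<i<k}c_{k,i}\qbc{k}{i}=\phi_k$.
\end{lem}
\begin{proof}
By \eqref{eq_fact}, the exponent of $\phi_d$ in $\qbc ki$ is $\lfloor k/d\rfloor-\lfloor i/d\rfloor-\lfloor(k-i)/d\rfloor$. It is $1$ for $d=k$, and it is $0$ if $d>k$ or $d\mid i$. Given $\pp$, let $i$ be the largest element of $\{1\}\cup\cD(\pp)$ smaller than $k$. Then $\qbc ki/\phi_k\notin\pp$ by \eqref{eq_chain}. So the elements $\qbc ki/\phi_k$ generate the unit ideal.
\end{proof}

\subsection{Rouquier complexes and Wakimoto sheaves}
Let $R=S(\hh^*)$ and let $\HH$ be the diagrammatic Hecke category of $\hh$, as in \cite{Eli,EW}. The complex $F_\sigma$ is the dot $B_\sigma\to\un(1)$, with $B_\sigma$ in degree zero. We write $F_n=F_{s_1}\cdots F_{s_n}$, so that $E_n=\Homb(\un,F_n)$. The Wakimoto sheaves are $\Theta_m=(F_tF_s)^m$, for $m\in\ZZ$. Multiplying on the right by $\Theta_{-a}$ gives
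\[
\Homb(\Theta_a,\Theta_{a+m})\simeq\Homb(\un,\Theta_m).
\]
This is $E_{2m}$ for $m>0$ and $R$ for $m=0$. It vanishes for $m<0$ by the Rouquier formula; see \cite[\S2.6]{Mal}.

\subsection{The universal realization}
Let $\hh_u^*$ be the free $O$-module with basis $\alpha_s,\alpha_t,\omega_s,\omega_t$. Define the coroots by \eqref{eq_cartan}, by $\langle\alpha_\sigma,\alpha_\sigma^\vee\rangle=2$, and by requiring $\omega_s,\omega_t$ to be dual to them. The corresponding polynomial ring is $R_u=A[\omega_s,\omega_t]$.

\begin{lem}\label{lem_univ}
Let $C$ be a complex of graded $A$-modules. If $E_n\simeq R_u\otimes_AC$ for $\hh_u$, then $E_n\simeq R\otimes_AC$ for every $\hh$ as in \S\ref{ss_results}.
\end{lem}
\begin{proof}
Enlarge $\hh^*$ to $\hh'^*=\hh^*\oplus\kk\omega_s\oplus\kk\omega_t$, with the same roots and with $\omega_s,\omega_t$ dual to the coroots. Let $R'=R[\omega_s,\omega_t]$. The maps $R\to R'\leftarrow R_u$ preserve the simple roots and commute with the Demazure operators. So they induce monoidal functors between the diagrammatic categories. For each of the three realizations, the light leaves are a basis of $\Hom(\un,B)$ for every Bott--Samelson object $B$ \cite[\S6]{EW}, and the functors preserve these bases. Hence
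\[
R'\otimes_RE_n(\hh)\cong E_n(\hh')\cong R'\otimes_{R_u}E_n(\hh_u)\simeq R'\otimes_AC
\]
as complexes of left $R'$-modules. Now set $\omega_s=\omega_t=0$.
\end{proof}

We also use a theorem of Abe \cite{Abe}. Consider a realization of $W$ over a noetherian domain, satisfying Demazure surjectivity, on which $W$ acts faithfully. Then the functor $B_\sigma\mapsto R\otimes_{R^\sigma}R(1)$ to graded $R$-bimodules is fully faithful on Bott--Samelson objects. (Abe's further hypothesis concerns finite dihedral parabolic subgroups, and there are none here.) Formula \eqref{eq_eps} below shows that $W$ acts faithfully on $\hh_u$.

\section{The line of alcoves}

In this section $\hh=\hh_u$ and $R=R_u$, with fraction field $Q$. We regard Bott--Samelson objects as bimodules. We write $R_w$ for the bimodule $R$ on which $g\in R$ acts from the right as $w(g)$.

\subsection{The structure algebra}
Let $\cZ$ be the $R$-algebra of functions $f\colon\ZZ\to R$ of bounded degree such that
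\begin{equation}\label{eq_gkm}
f(m)\equiv f(2i-1-m)\pmod{\gamma_i}\qquad\text{for all }i,m.
\end{equation}
For $g\in R$ it contains $\hat g\colon m\mapsto w_m(g)$. Let $\cZ^\sigma$ be the subalgebra of functions with $f(m\sigma)=f(m)$, and put
\[
(\partial_\sigma f)(m):=\frac{f(m)-f(m\sigma)}{w_m(\alpha_\sigma)}.
\]
The following lemma is standard. We include the proof because $O$ is not a field.

\begin{lem}\label{lem_demazure}
We have $\partial_\sigma\cZ=\cZ^\sigma$ and $\cZ=\cZ^\sigma\oplus\cZ^\sigma\hat\omega_\sigma$.
\end{lem}
\begin{proof}
The function $\partial_\sigma f$ is $\sigma$-invariant, and it has values in $R$ by \eqref{eq_gkm}. We check that it satisfies \eqref{eq_gkm}. If $2i-1-m=m\sigma$, the two values are equal. Otherwise the numerators at $m$ and $2i-1-m$ are congruent modulo the prime $\gamma_i$, while the denominators are congruent and nonzero. Finally $\partial_\sigma$ is $\cZ^\sigma$-linear, has kernel $\cZ^\sigma$, and sends $\hat\omega_\sigma$ to $1$.
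\end{proof}

Define $\varepsilon_j\in\cZ$ by $\varepsilon_j(m)=w_j(\omega_{s_j})-w_m(\omega_{s_j})$. The difference $\varepsilon_j(m)-\varepsilon_j(m-1)$ is $\gamma_m$ if $m-j$ is even and zero otherwise. So \eqref{eq_roots} gives, for all $a\in\ZZ$,
\begin{equation}\label{eq_eps}
\varepsilon_j(j+2a)=\varepsilon_j(j+2a+1)=[a]\gamma_{j+a+1}.
\end{equation}
In particular $\varepsilon_j$ separates the orbits of $s_{j+1}$, and $W$ acts faithfully on $R$. Now let $\theta_j:=\varepsilon_{j-1}-q\varepsilon_j$. From \eqref{eq_roots} and \eqref{eq_eps} we get
\begin{equation}\label{eq_theta}
\theta_j(j+2a)=-q^{j+a}[a]\delta,\qquad\theta_j(j+2a+1)=q^{-a}\gamma_{j+a+1}.
\end{equation}
Comparing values gives the identity on which our construction rests:
\begin{equation}\label{eq_square}
\theta_j\theta_{j+1}=-q^{j+1}\delta\,\varepsilon_j.
\end{equation}
For $N\ge0$ and $k=\lfloor N/2\rfloor$ put
\[
u_{j,N}:=\frac{\theta_j\theta_{j+1}\cdots\theta_{j+N-1}}{\delta^k\,[k]!}.
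\]
For a finite interval $J$, let $\cZ_J$ and $\cZ^\sigma_J$ be the images of $\cZ$ and $\cZ^\sigma$ under restriction to $J$.

\begin{lem}\label{lem_basis}
The function $u_{j,N}$ lies in $\cZ$ and vanishes on $[j,j+N-1]$. Its value at $j+N$ is a unit times $\gamma_{j+k+1}\gamma_{j+k+2}\cdots\gamma_{j+N}$. The $u_{j,N}$ with $0\le N\le l-j$ form an $R$-basis of $\cZ_{[j,l]}$.
\end{lem}
\begin{proof}
By \eqref{eq_square}, $u_{j,2k}$ is a unit times $\varepsilon_j\varepsilon_{j+2}\cdots\varepsilon_{j+2k-2}/[k]!$. By \eqref{eq_eps}, the value of the latter at $j+2a$ and at $j+2a+1$ is
\[
\qbc ak\,\gamma_{j+a+1}\cdots\gamma_{j+a+k}\in R.
\]
Since $[k]!$ is prime to the roots, the congruences \eqref{eq_gkm} survive the division. Thus $u_{j,2k}\in\cZ$, and so is $u_{j,2k+1}=u_{j,2k}\theta_{j+2k}$. The vanishing follows from $\theta_i(i)=0$. The value at $j+N$ follows from the displayed formula and \eqref{eq_theta}.

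Let $f\in\cZ$ vanish on $[j,j+N-1]$. For $j+k+1\le i\le j+N$, the point $2i-1-(j+N)$ lies in this interval, so $\gamma_i$ divides $f(j+N)$. These roots are non-associate primes, hence $u_{j,N}(j+N)$ divides $f(j+N)$. The last assertion follows by triangularity.
\end{proof}

For a finite interval $J$ put $J^+=J\cup J\sigma$ and $J^-=J\cap J\sigma$. These are $\sigma$-stable intervals.

\begin{lem}\label{lem_ses}
Restriction and $\partial_\sigma$ give an exact sequence
\[
0\longrightarrow\cZ^\sigma_{J^+}\longrightarrow\cZ_J\longrightarrow\cZ^\sigma_{J^-}(-2)\longrightarrow0.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem_demazure}, only exactness in the middle needs proof. Write $J^+=[j,l]$. Then $\sigma=s_{j+1}$, so $u_{j,2k}\in\cZ^\sigma$. Let $f\in\cZ$ be $\sigma$-invariant on $J^-$. After subtracting a constant, $f$ vanishes on $J\cap[j,j+1]$.

Suppose that $f$ vanishes on $J\cap[j,m-1]$, where $m=j+2k<l$ and $k\ge1$. For $j+k+1\le i\le m$, the point $2i-1-m$ lies in $[j+1,m-1]\subset J$. Hence $u_{j,2k}(m)$ divides $f(m)$. After subtracting a multiple of $u_{j,2k}$, the function $f$ vanishes at $m$, and by invariance on $J\cap[j,m+1]$. By induction $f|_J$ is a combination of the $u_{j,2k}$.
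\end{proof}

\subsection{Strictly exact complexes}
\begin{dfn}
A \emph{lattice} is a graded $R$-bimodule $M$, finitely generated and torsion free on the left, with the following two properties.
\begin{enumerate}
\item We have $Q\otimes_RM=\bigoplus_{m\in\ZZ}M^m$, where $g\in R$ acts on $M^m$ from the right as the scalar $w_m(g)$.
\item The submodule $M$ is stable under $\cZ$, where $f\in\cZ$ acts on $M^m$ by $f(m)$.
\end{enumerate}
We put $M_{\ge j}:=M\cap\bigoplus_{m\ge j}M^m$. A complex of lattices $M^\bullet$ is \emph{strictly exact} if $M^\bullet_{\ge j}$ is exact for all $j$.
\end{dfn}

A \emph{$\sigma$-lattice} is defined in the same way, using $(R,R^\sigma)$-bimodules, the orbits $\{m,m\sigma\}$ and the algebra $\cZ^\sigma$. For a $\sigma$-lattice, $M_{\ge j}$ is defined when $[j,\infty)$ is $\sigma$-stable. By \eqref{eq_eps}, bimodule maps respect the decompositions in both cases.

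Any lattice is a $\sigma$-lattice by restriction. If $M$ is a $\sigma$-lattice, then $M\otimes_{R^\sigma}R$ is stable under $\cZ^\sigma$ and $\hat\omega_\sigma$, so it is a lattice by Lemma~\ref{lem_demazure}. In particular Bott--Samelson bimodules are lattices.

\begin{lem}\label{lem_strict}
Let $M^\bullet$ be a complex of $\sigma$-lattices such that $M^\bullet_{\ge j}$ is exact whenever $[j,\infty)$ is $\sigma$-stable. Then $M^\bullet\otimes_{R^\sigma}R$ is strictly exact. In particular $-\otimes_RB_\sigma$ preserves strict exactness.
\end{lem}
\begin{proof}
Recall that $R$ is free over $R^\sigma$ with basis $1,\omega_\sigma$. If $[j,\infty)$ is $\sigma$-stable, then $(M\otimes_{R^\sigma}R)_{\ge j}=M_{\ge j}\otimes_{R^\sigma}R$ and there is nothing more to prove.

Otherwise $j\sigma=j-1$. Let $\bar M=M_{\ge j-1}/M_{\ge j+1}$. An element of $\bar M\otimes_{R^\sigma}R$ is uniquely of the form $a\otimes1+b\otimes\omega_\sigma$. Its component at $j-1$ vanishes exactly when $a=-w_{j-1}(\omega_\sigma)b$. So there is an exact sequence, natural in $M$,
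\[
0\to M_{\ge j+1}\otimes_{R^\sigma}R\to(M\otimes_{R^\sigma}R)_{\ge j}\to\bar M(-2)\to0.
\]
For $M=M^\bullet$ the outer terms are exact complexes, hence so is the middle one.
\end{proof}

\begin{cor}\label{cor_rouquier}
There is a map $R_{w_n}(-n)\to F_n$ with strictly exact cone.
\end{cor}
\begin{proof}
Let $\sigma=s_n$. The usual sequence $0\to R_{w_n}(-1)\to R_{w_{n-1}}B_\sigma\to R_{w_{n-1}}(1)\to0$ is strictly exact, because its submodule is supported at the larger index. This gives a map $R_{w_n}(-n)\to R_{w_{n-1}}(1-n)F_\sigma$ with strictly exact cone. By induction and Lemma~\ref{lem_strict}, the map $R_{w_{n-1}}(1-n)F_\sigma\to F_{n-1}F_\sigma$ has strictly exact cone too. Compose the two.
\end{proof}

\subsection{Good filtrations}
For a finite interval $J$, consider the lattice $\nabla_J:=\Hom_R(\cZ_J,R)$ and the $\sigma$-lattice $\nabla^\sigma_J:=\Hom_R(\cZ^\sigma_J,R)$. A linear form is supported in $[i,\infty)$ exactly when it factors through restriction to $J\cap[i,\infty)$. Thus
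\begin{equation}\label{eq_nabla}
(\nabla_J)_{\ge i}=\nabla_{J\cap[i,\infty)},
\end{equation}
and likewise for $\nabla^\sigma_J$ when $[i,\infty)$ is $\sigma$-stable.

Call a lattice \emph{good} if it is obtained by finitely many strictly exact extensions from shifts of the lattices $\nabla_{[j,l]}$ with $|j+l|\le1$. A nonempty interval of this form contains $0$.

\begin{pro}\label{pro_good}
Bott--Samelson bimodules are good.
\end{pro}
\begin{proof}
If $J$ is $\sigma$-stable, Lemma~\ref{lem_demazure} gives $\cZ_J=\cZ^\sigma_J\otimes_{R^\sigma}R$. So $\cZ^\sigma_J$ is projective over $R$. Since $\Hom_{R^\sigma}(R,R^\sigma)$ is free of rank one over $R$, we also get $\nabla^\sigma_J\otimes_{R^\sigma}R\cong\nabla_J$. Here and in the rest of the proof we omit grading shifts.

For any finite interval $J$, the dual of Lemma~\ref{lem_ses} is therefore an exact sequence
\[
0\to\nabla^\sigma_{J^-}\to\nabla_J\to\nabla^\sigma_{J^+}\to0.
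\]
If $[i,\infty)$ is $\sigma$-stable, then by \eqref{eq_nabla} the functor $(-)_{\ge i}$ turns it into the same sequence for the interval $J\cap[i,\infty)$. So Lemma~\ref{lem_strict} gives a strictly exact sequence
\[
0\to\nabla_{J^-}\to\nabla_JB_\sigma\to\nabla_{J^+}\to0.
\]
If $J$ has even cardinality, then $J^\pm$ is empty or has the same center as $J$. If $J=[-l,l]$, the center moves by $1/2$. Thus the condition $|j+l|\le1$ passes from $J$ to $J^\pm$. Together with Lemma~\ref{lem_strict}, this shows that $-\otimes_RB_\sigma$ preserves good lattices. Finally $R=\nabla_{[0,0]}$ is good.
\end{proof}

\subsection{The divided power model}
Let $\theta$ be a variable of degree $2$. Inside $\mathrm{Frac}(A)[\theta]$ put
\[
u_N:=\frac{\theta^N}{\delta^k\,[k]!}\quad(k=\lfloor N/2\rfloor),\qquad U:=\bigoplus_{N\ge0}Au_N.
\]
This is an $A$-algebra, because
\[
u_1^2=\delta u_2,\qquad u_1u_{2k}=u_{2k+1},\qquad u_{2i}u_{2j}=\qbc{i+j}{i}u_{2i+2j}.
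\]
We call $N$ the \emph{weight} of $u_N$. The weight is a second grading, and the weight $N$ part of a module is denoted by a subscript $N$. Let $U_+=U_{\ge1}$.

Fix $n\ge1$, and put
\[
\Gamma_N:=\gamma_n\gamma_{n-1}\cdots\gamma_{n-\lceil N/2\rceil+1},\qquad z_N:=u_N/\Gamma_N,\qquad V:=\bigoplus_{N\ge0}Az_N.
\]
Here $\Gamma_0=1$, and each $z_N$ has degree zero. Since $\Gamma_{N-1}$ divides $\Gamma_N$, the space $V$ is a $U$-module. We have
\begin{equation}\label{eq_V}
\theta z_{2a-1}=[a]\delta\,z_{2a},\qquad\theta z_{2a}=\gamma_{n-a}\,z_{2a+1}.
\end{equation}
Let $\cT$ be any bigraded free resolution of the $U$-module $A=U/U_+$ which lives in nonnegative weights and has finitely many generators in each weight. The normalized bar resolution is an example.

\begin{thm}\label{thm_model}
There is a homotopy equivalence $E_n(n)\simeq\Hom_A\big((V\otimes_U\cT)_n,R\big)$.
\end{thm}
\begin{proof}
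For a lattice $M$ let $G(M)=\bigoplus_{j\ge0}M_{\ge j}$, with $M_{\ge j}$ in weight $j$. By Lemma~\ref{lem_basis}, the function $u_{j,N}$ maps $M_{\ge j}$ to $M_{\ge j+N}$. So $G(M)$ becomes a $U$-module if $\theta$ acts in weight $j$ by $\theta_j$. Let $\Psi(M)$ be the complex of weight preserving $U$-linear maps $\cT\to G(M)$. It is bounded, and its terms are finite sums of shifts of the modules $M_{\ge j}$. Hence $\Psi$ takes strictly exact sequences to exact sequences of complexes.

The group $H^0\Psi(M)$ consists of the elements of $M_{\ge0}$ killed by all $u_{0,N}$ with $N>0$. These functions vanish at $0$, and $u_{0,1}=\theta_0$ vanishes at no $m>0$. Therefore
\[
H^0\Psi(M)=M\cap M^0=\Hom(\un,M).
\]

For a weight graded $U$-module $Y$, let $Y^{\vee,m}$ be the $U$-module whose weight $i$ part is $\Hom_A(Y_{m-i},R)$, for $i\ge0$. By adjunction, the weight preserving $U$-linear maps $\cT\to Y^{\vee,m}$ form the complex $\Hom_A((Y\otimes_U\cT)_m,R)$.

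Let $j\le0\le l$. By \eqref{eq_nabla}, the weight $i$ part of $G(\nabla_{[j,l]})$ is $\nabla_{[i,l]}$. Evaluation on the basis $u_{i,m-i}$, for $i\le m\le l$, gives a $U$-linear isomorphism
\[
G(\nabla_{[j,l]})\cong\bigoplus_{m=0}^lU^{\vee,m}.
\]
So $\Psi(\nabla_{[j,l]})=\bigoplus_{m=0}^l\Hom_A(\cT_m,R)$. The complex $\cT_m$ is contractible for $m>0$, and $\cT_0\simeq A$. By Proposition~\ref{pro_good} we conclude that $H^i\Psi(B)=0$ for all $i>0$ and all Bott--Samelson bimodules $B$.

With Corollary~\ref{cor_rouquier} we obtain two quasi-isomorphisms
\[
E_n\longrightarrow\mathrm{Tot}\,\Psi(F_n)\longleftarrow\Psi(R_{w_n})(-n).
\]
The outer terms are bounded complexes of free $R$-modules, so they are homotopy equivalent.

It remains to see that $G(R_{w_n})\cong V^{\vee,n}$. Both are free of rank one over $R$ in each of the weights $0,\dots,n$, and zero in other weights. On $G(R_{w_n})$, the element $\theta$ acts in weight $n-N$ by $\theta_{n-N}(n)$. By \eqref{eq_theta} this is a unit times $[a]\delta$ for $N=2a$, and a unit times $\gamma_{n-a}$ for $N=2a+1$. After rescaling the basis, this is the transpose of \eqref{eq_V}. Both modules are torsion free over $A$, so the action of $\theta$ determines that of $U$.
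\end{proof}

\section{A resolution indexed by partitions}\label{sec_tate}

\subsection{The resolution}
Choose elements $c_{k,i}$ as in Lemma~\ref{lem_gcd}. From now on $\cT$ denotes the dg algebra obtained from $U$ by adjoining exterior variables $X_1$ and $X_{2k}$, of homological degree $1$, and divided power variables $Y_{2k}$, of homological degree $2$, for $k\ge1$. The weight of a variable is its index. The differential is given by
\begin{gather*}
\partial X_a=u_a,\qquad\partial Y_2=u_1X_1-\phi_1X_2,\\
\partial Y_{2k}=\sum_{0<i<k}c_{k,i}\,u_{2k-2i}X_{2i}-\phi_kX_{2k}\qquad(k\ge2).
\end{gather*}
It squares to zero by the choice of the $c_{k,i}$. It is homogeneous if $X_a$ has the degree of $u_a$, if $Y_2$ has degree $4$, and if $Y_{2k}$ has degree $2k$ for $k\ge2$.

For a partition $\lambda$, consider the monomials without $X_1$ in which, for every $k$, the exponents of $X_{2k}$ and $Y_{2k}$ add up to the multiplicity of $k$ in $\lambda$. They span a subcomplex $K_\lambda$ of $A\otimes_U\cT$, of weight $2|\lambda|$, and
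\begin{equation}\label{eq_Tbar}
A\otimes_U\cT=\bigoplus_\lambda(K_\lambda\oplus X_1K_\lambda),\qquad\Hom_A(K_\lambda,A)\cong K^\lambda.
\end{equation}

\begin{pro}\label{pro_tate}
The complex $\cT$ is a free resolution of the $U$-module $A$.
\end{pro}

We prove this by comparing $\cT$ with a smaller complex which exists after localization.

\subsection{Localization}\label{ss_local}
Fix a prime $\pp\subset O$. In this subsection all objects are tensored with $O_\pp$, without change of notation. Let
\[
e_0=1<e_1=2<e_2<\cdots
\]
be the finite or infinite sequence consisting of $1$, $2$ and the numbers $2d$ with $d\in\cD(\pp)$. By \eqref{eq_chain}, the ratios $p_i=e_i/e_{i-1}$ are integers. Put $v_i=u_{e_i}$. Every $N\ge0$ has a unique expansion $N=\sum N_ie_i$ with $0\le N_i<p_{i+1}$; if the sequence is finite, the last digit is unbounded. Let $v^N=\prod v_i^{N_i}$. Counting the factors $\phi_d$ with $d\in\cD(\pp)$ by means of \eqref{eq_fact}, we find that
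\begin{enumerate}
\item $v^N$ is a unit times $u_N$;
\item $v_{i-1}^{p_i}=\pi_iv_i$ for $i\ge1$, where $\pi_i$ is a unit times $\phi_{e_i/2}$, and $\pi_1=\delta$.
\end{enumerate}
The monomials $v^N$ span the algebra defined by the relations (\textit{ii}). So (\textit{i}) gives
\[
U=A[v_0,v_1,\dots]/(v_{i-1}^{p_i}-\pi_iv_i\mid i\ge1).
\]

Recall Tate's theorem \cite[Theorem~4]{Tate}. Let $(t_i)$ and $(f_j)$ be regular sequences in a noetherian ring $B$, with $f_j=\sum_ib_{ji}t_i$. Adjoin to $B/(f_j)$ exterior variables $\xi_i$ with $\partial\xi_i=t_i$ and divided power variables $\eta_j$ with $\partial\eta_j=\sum_ib_{ji}\xi_i$. The result is a free resolution of $B/(t_i)$.

In a given weight only finitely many $v_i$ matter. The corresponding relations, taken in order of decreasing $i$, form a regular sequence: each is monic in a variable absent from the previous ones. Hence
\[
\cS:=U\langle\xi_0,\xi_1,\dots;\eta_1,\eta_2,\dots\rangle,\qquad
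\partial\xi_i=v_i,\quad\partial\eta_i=v_{i-1}^{p_i-1}\xi_{i-1}-\pi_i\xi_i,
\]
is a free resolution of $A$. Both $\xi_i$ and $\eta_i$ have weight $e_i$.

\begin{lem}\label{lem_kappa}
There is a bigraded quasi-isomorphism of dg $U$-algebras $\kappa\colon\cT\to\cS$ which, modulo $U_+$, sends $X_{e_i}$ to $\xi_i$, sends $Y_{e_i}$ to a unit times $\eta_i$, and sends the other variables to zero.
\end{lem}
\begin{proof}
We define $\kappa$ on the variables by induction on the weight, starting from $\kappa X_1=\xi_0$.

Suppose that $2k=e_i$. Put $\kappa X_{2k}=\xi_i$. Then $\kappa(\partial Y_{2k})$ is a cycle of homological degree one, and we choose a homogeneous element $\kappa Y_{2k}$ bounding it. By divisibility, $e_i$ is not the sum of two distinct terms of the sequence $(e_j)$. So $\kappa Y_{2k}\equiv b\eta_i$ modulo $U_+$ for some $b\in A$. Comparing boundaries modulo $U_+$ gives $b\pi_i=\phi_k$. Thus $b$ is a unit.

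If $2k$ is not one of the $e_i$, then $\phi_k$ is a unit. We put
\[
\kappa Y_{2k}=0,\qquad\kappa X_{2k}=\phi_k^{-1}\sum_{0<i<k}c_{k,i}\,u_{2k-2i}\,\kappa X_{2i},
\]
which is compatible with $\partial$. The algebra $\cS$ has no $\ZZ$-torsion and contains the divided powers of its elements of homological degree two. So $\kappa$ extends to $\cT$.

Modulo $U_+$ the map $\kappa$ is surjective. Its kernel is the sum of the terms of \eqref{eq_Tbar} for which $\lambda$ has a part $k$ with $\phi_k$ invertible, and these terms are contractible. So $A\otimes_U\kappa$ is a quasi-isomorphism. The filtration by the ideals $U_{\ge i}$ is finite in each weight, hence $\kappa$ is a quasi-isomorphism.
\end{proof}

Since $\pp$ was arbitrary, Proposition~\ref{pro_tate} follows. Being a quasi-isomorphism between free resolutions, $\kappa$ is a homotopy equivalence over $U$.

\section{Splitting the complex}

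Throughout this section $n\ge1$ is fixed.

\subsection{Resolving the ideals}
Let $0\le c<n/2$ and $N=n-2c$. The ideals of \S\ref{ss_results} are characterized by
\begin{equation}\label{eq_ideals}
(U_+V)_N=I_{n,c}\,z_N,\qquad(U_{\ge2d}V)_N=I^d_{n,c}\,z_N\quad(n\text{ even}).
\end{equation}
Indeed $U_+$ is generated by $\theta$ and the $u_{2k}$, while $U_{\ge2d}$ is generated by the $u_{2k}$ with $k\ge d$. If $n=2m$, then $\theta z_{N-1}=[m-c]\delta z_N$ and $u_{2k}z_{N-2k}=g_kz_N$. If $n=2m+1$, then $\theta z_{N-1}=\gamma_{m+c+1}z_N$, and every element of $(U_+V)_N$ is divisible by $\Gamma_N/\Gamma_{N-1}=\gamma_{m+c+1}$.

Now localize at $\pp$ as in \S\ref{ss_local}, and rescale the basis of $V$ by units so that $z_a=v^a/\Gamma_a$. Let $\rho$ be the largest index with $e_\rho\mid N$. For $i\le\rho$ put
\[
G_i:=\Gamma_N/\Gamma_{N-e_i}\quad(i\ge0),\qquad H_i:=G_i/G_{i-1}\quad(i\ge1).
\]
If $n=2m+1$, then $\rho=0$ and $G_0=\gamma_{m+c+1}$. If $n=2m$, then $G_0=1$ and $G_i=\gamma_{m+c+1}\cdots\gamma_{m+c+e_i/2}$ for $i\ge1$. We have
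\[
v^{N-e_i}=v_i^{p_{i+1}-1}\cdots v_{\rho-1}^{p_\rho-1}\,v^{N-e_\rho},
\]
and therefore
\begin{equation}\label{eq_carry}
v_iz_{N-e_i}=\pi_{i+1}\cdots\pi_\rho\,G_i\,z_N,\qquad v_{i-1}^{p_i-1}z_{N-e_i}=H_i\,z_{N-e_{i-1}}.
\end{equation}
Let $L_N$ be the following complex, in homological degrees $2,1,0$:
\begin{gather*}
\bigoplus_{i=1}^\rho A\eta_i\longrightarrow\bigoplus_{i=0}^\rho A\xi_i\longrightarrow A,\\
\eta_i\mapsto H_i\xi_{i-1}-\pi_i\xi_i,\qquad\xi_i\mapsto f_i:=\pi_{i+1}\cdots\pi_\rho\,G_i.
\end{gather*}
For $1\le j\le\rho$, let $L_N^j$ be its quotient with basis $\eta_1,\dots,\eta_j$ and $\xi_0,\dots,\xi_{j-1}$.

\begin{lem}\label{lem_HB}
The complex $L_N$ resolves $A/I_{n,c}$. If $2d=e_j$, the map $\xi_i\mapsto f_i$ makes $L^j_N$ a resolution of $(I_{n,c}/I^d_{n,c})[1]$.
\end{lem}
\begin{proof}
The ideal $U_{\ge e_j}$ is generated by the $v_i$ with $i\ge j$. If $i>\rho$ and $e_i\le N$, then $v_iz_{N-e_i}$ is divisible by $\Gamma_N/\Gamma_{N-e_i}$, hence by $G_\rho=f_\rho$. So \eqref{eq_ideals} and \eqref{eq_carry} give
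\[
I_{n,c}=(f_0,\dots,f_\rho),\qquad I^d_{n,c}=(f_j,\dots,f_\rho).
\]
The first map of $L_N$ is injective by triangularity. Consider a nonzero relation $\sum b_if_i=0$, and let $i$ be the least index with $b_i\ne0$. Then $i<\rho$, and $G_{i+1}$ divides $b_if_i$. The element $H_{i+1}$ is a product of roots, and no root divides any $\pi_h$. So $H_{i+1}$ divides $b_i$, and we can remove $b_i$ by subtracting a multiple of the image of $\eta_{i+1}$. By induction $L_N$ is exact in the middle.

Setting $\xi_j,\dots,\xi_\rho$ equal to zero in this presentation of $I_{n,c}$ gives the presentation $L_N^j$ of $I_{n,c}/I^d_{n,c}$. Its matrix is triangular with diagonal $H_1,\dots,H_j$, so it is injective.
\end{proof}

\begin{exa}
For $n=2$ only $\lambda=\emptyset$ occurs, and $I_{2,0}=(\delta,\gamma_2)=(\alpha_s,\alpha_t)$. For $n=4$, the partition $(1)$ contributes $K(\alpha_s,\alpha_t)[-4](4)$ to $E_4$. The empty partition contributes, up to a grading shift, the dual of a resolution of $A/I_{4,0}$, where
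\[
I_{4,0}=([2]\delta,[2]\gamma_3,\gamma_3\gamma_4)=([2]\alpha_s,[2]\alpha_t,\alpha_s\alpha_t).
\]
This ideal becomes $(\alpha_s,\alpha_t)$ when $[2]$ is invertible, and $(\alpha_s\alpha_t)$ when $[2]=0$.
\end{exa}

\subsection{Proof of Theorem \ref{thm_main}}
We first work over $A$, without localizing. Let $C=(V\otimes_U\cT)_n$, and let $\lambda\in\hat P(c)$ with $c<n/2$. By \eqref{eq_Tbar} and \eqref{eq_ideals}, we have chain maps
\[
C\longrightarrow\big((V/U_+V)\otimes_A(A\otimes_U\cT)\big)_n\longrightarrow K_\lambda\otimes_AA/I_{n,c}.
\]
If $\lambda$ has smallest part $d$ and $2d\mid n$, we compose them with the connecting morphism of
\[
0\to I_{n,c}/I^d_{n,c}\to A/I^d_{n,c}\to A/I_{n,c}\to0.
\]
Together these define a morphism in the derived category of graded $A$-modules,
\[
\Phi\colon C\longrightarrow\bigoplus_{0\le c<n/2}\ \bigoplus_{\lambda\in\hat P(c)}K_\lambda\otimes_AP_{n,\lambda}.
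\]
We claim that $\Phi$ is an isomorphism. Granting this, replace each $P_{n,\lambda}$ by a finite projective resolution. Then $\Phi$ becomes a homotopy equivalence, and we may dualize it. The theorem follows from Theorem~\ref{thm_model}, Proposition~\ref{pro_tate} and Lemma~\ref{lem_univ}.

It is enough to prove the claim after localizing at a prime $\pp\subset O$. Then $K_\lambda$ is contractible unless all the parts of $\lambda$ are among the numbers $e_i/2$, with $i\ge1$. By Lemma~\ref{lem_kappa} we may discard the contractible terms and replace $\cT$ by $\cS$ in the definition of $C$ and $\Phi$. Now $C$ has the basis $z_{n-\wt\mu}\otimes\mu$, where $\mu$ runs through the monomials of weight at most $n$ in the $\xi_i$ and the divided powers of the $\eta_i$. We denote this basis element simply by $\mu$. Let $r$ be the largest index with $e_r\mid n$.

\medskip\noindent\emph{Step 1: blocks.}
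Call a monomial $\tau$ a \emph{tail} if it does not involve $\xi_0$. Let $j(\tau)\ge1$ be the least index of a variable in $\tau$, with $j(1)=\infty$. The tails of weight less than $n$ form a basis of the sum of the remaining complexes $K_\lambda$. If $\tau\ne1$ lies in $K_\lambda$, the smallest part of $\lambda$ is $d=e_{j(\tau)}/2$. So the first case in the definition of $P_{n,\lambda}$ occurs exactly when $j(\tau)\le r$.

Write $\eta_i\star\tau$ for the monomial obtained from $\tau$ by raising the exponent of $\eta_i$ by one. Let $\tau$ be a tail with $N:=n-\wt\tau>0$, and let $j=j(\tau)$. Its \emph{block} $C_\tau$ is the span of
\begin{align*}
&\xi_0\tau,\dots,\xi_{j-1}\tau,\quad\eta_1\star\tau,\dots,\eta_j\star\tau&&\text{if }j\le r,\\
&\tau,\quad\xi_0\tau,\dots,\xi_r\tau,\quad\eta_1\star\tau,\dots,\eta_r\star\tau&&\text{if }j>r.
\end{align*}
The index $\rho$ attached to $N$ satisfies $\rho\ge j$ in the first case and $\rho=r$ in the second. So all these monomials have weight at most $n$.

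Order the variables as $\xi_0,\eta_1,\xi_1,\eta_2,\xi_2,\dots$. If a basis monomial $\mu$ involves a variable up to $\xi_r$ in this order, let $\tau$ be obtained by lowering the exponent of its first variable by one. Otherwise let $\tau=\mu$; then $\wt\mu\ne n$ by the choice of $r$. In both cases $C_\tau$ is the only block containing $\mu$. Thus $C=\bigoplus_\tau C_\tau$ as a module.

\medskip\noindent\emph{Step 2: the differential.}
Write $|\tau|$ for the homological degree of $\tau$. Given $\tau$, call a term \emph{lower} if it lies in a block $C_{\tau'}$ with $|\tau'|<|\tau|$. We compute $\partial$ on $C_\tau$ modulo lower terms.
\begin{itemize}
\item If $j>r$, the terms of $\partial\tau$ have homological degree $|\tau|-1$, so they are lower.
\item We have $\partial(\xi_i\tau)=v_i\tau-\xi_i\partial\tau$. The terms of $\xi_i\partial\tau$ have homological degree $|\tau|$ and involve $\xi_i$, with $i\le r$. So they are lower. The term $v_i\tau$ lies in $C_\tau$ if $j>r$, and it is lower if $j\le r$.
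\item The element $\partial(\eta_i\star\tau)$ is the sum of $v_{i-1}^{p_i-1}\xi_{i-1}\tau-\pi_i\xi_i\tau$ and of terms whose first variable is still $\eta_i$. The latter have homological degree $|\tau|+1$, so they are lower. The term $\xi_i\tau$ lies in $C_\tau$ if $i<j$. If $i=j$, it is either zero or has first variable $\eta_i$, in which case it is lower.
\end{itemize}
Hence $|\tau|$ defines a finite filtration of $C$ by subcomplexes, and the associated graded complex is the direct sum of the blocks. By \eqref{eq_carry}, the block $C_\tau$ is $L^j_N[|\tau|]$ if $j\le r$, and $L_N[|\tau|]$ if $j>r$.

\medskip\noindent\emph{Step 3: the map $\Phi$.}
Let $\pr_\lambda\colon C\to K_\lambda$ be the coordinate projection onto the monomials of $K_\lambda$. Write $\partial=\partial_0+\partial_+$, where $\partial_0$ comes from $\eta_i\mapsto-\pi_i\xi_i$ and $\partial_+$ collects the terms with coefficients in $U_+$. Then $\pr_\lambda\partial_0=\partial\pr_\lambda$.

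If $P_{n,\lambda}=A/I_{n,c}$, the $\lambda$-component of $\Phi$ is $\pr_\lambda$ modulo $I_{n,c}$. Its coordinate at a tail $\tau$ vanishes on every monomial other than $\tau\in C_\tau$.

Otherwise, by the usual formula for a connecting morphism, the $\lambda$-component is represented up to signs by
\[
\pr_\lambda\partial-\partial\pr_\lambda=\pr_\lambda\partial_+\pmod{I^d_{n,c}}.
\]
Let $\tau\in K_\lambda$ and $j=j(\tau)$, so that $e_j=2d$. By \eqref{eq_ideals}, terms with coefficient in $U_{\ge e_j}$ contribute zero. The tail $\tau$ can occur in $\partial_+\mu$ in two ways. It can arise from $\eta_i\mapsto v_{i-1}^{p_i-1}\xi_{i-1}$. Then $\tau$ involves $\xi_{i-1}$, so $i-1\ge j$ and the coefficient lies in $U_{\ge e_j}$. Or else $\mu=\pm\xi_i\tau$, and the coefficient $\pm v_i$ lies in $U_{\ge e_j}$ unless $i<j$. So the coordinate at $\tau$ sends $\xi_i\tau$ to $\pm f_i$ for $i<j$, and kills all other monomials.

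In both cases $\Phi$ maps $C_\tau$ to $\tau\otimes P_{n,\lambda}$ by the augmentation of Lemma~\ref{lem_HB}, up to sign. Filter the target by $|\tau|$ as well. By Step~2 and that lemma, $\Phi$ induces a quasi-isomorphism of the associated graded complexes. So $\Phi$ is a quasi-isomorphism.\qed

\section{Extension groups}

\subsection{Coefficients in a field}
Let $\kk$ be a field of characteristic $p\ge0$. Let $\pp$ be the kernel of $O\to\kk$ and put $\cD=\cD(\pp)$. For a polynomial $h=\sum h_{ij}\va^i\vb^j$ with nonnegative integer coefficients and a complex $Z$, write
\[
h\cdot Z:=\bigoplus_{i,j}Z[-i](2j)^{\oplus h_{ij}}.
\]
For $d\ge1$, let $h^d_c$ be the sum of the terms of degree at most $c$ in $\vb$ of the series
\[
\prod_{e\in\cD,\ e>d}\frac{1+\va\vb^e}{1-\va^2\vb^e}.
\]
If $\cD$ is nonempty, with least element $\ell$, let $\Pi=\gamma_1\gamma_2\cdots\gamma_\ell$. Let also $T$ be the complex, in cohomological degrees $-1$ and $0$,
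\[
R(-2)^{\oplus2}\xrightarrow{\ \left(\begin{smallmatrix}\alpha_t&\alpha_s\\0&\gamma_2\cdots\gamma_\ell\end{smallmatrix}\right)\ }R\oplus R(2\ell-4).
\]

\begin{thm}\label{thm_field}
Write $K=K(\alpha_s,\alpha_t)$.
\begin{enumerate}
\item If $n=2m+1$, then
\[
E_n(n)\simeq\va\vb\,h^1_m\cdot K(\gamma_{m+1})\ \oplus\ \bigoplus_{j=1}^m(\va\vb)^{2j+1}h^1_{m-j}\cdot K.
\]
\item If $n=2m>0$ and $[m]\ne0$ in $\kk$, then
\[
E_n(n)\simeq\bigoplus_{j=1}^m(\va\vb)^{2j}h^1_{m-j}\cdot K.
\]
\item If $n=2m>0$ and $[m]=0$ in $\kk$, let $d$ be the largest element of $\cD$ dividing $m$. Then the formula of \textup{(}ii\textup{)} holds with the term $j=1$ replaced by
\[
(\va\vb)^2h^1_{m-1}\cdot T\ \oplus\ \va\vb^dh^d_{m-1}\cdot K(\Pi^{d/\ell})\ \oplus\bigoplus_{e\in\cD,\ e<d}\va^2\vb^{pe}h^e_{m-1}\cdot K(\Pi^{(p-1)e/\ell}).
\]
\end{enumerate}
\end{thm}

If $\alpha_s,\alpha_t$ are linearly independent, each of $K$, $K(\gamma_i)$, $K(\Pi^i)$ and $T$ has cohomology only in degree zero. The extension groups can then be read off directly. When $\cD=\emptyset$ we have $h^1_c=1$, and we recover the tables of \cite[\S3.4]{Mal}. When $q=1$ and $p>0$, we have $\ell=p$ and $\gamma_i=\alpha_t+(i-1)\delta$. So $\Pi=\alpha_t^p-\alpha_t\delta^{p-1}$, which gives the formula for first extensions stated in the introduction.

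\begin{exa}
Let $q=1$ and $p=2$. Then $\Pi=\alpha_s\alpha_t$ and $T\cong K(\alpha_s)\oplus K(\alpha_t)$. We have $h^1_0=h^1_1=1$ and $h^1_2=h^1_3=1+(\va+\va^2)\vb^2$. This gives Table~\ref{tab_two}. For $m=2$, the group $R/\Pi$ in degree one can also be seen in the dg model of \cite[\S4.4]{Mal}, where it is generated by $\tilde\rho_2+\tilde\beta_2$.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm_field}]
The map $O\to\kk$ factors through $O_\pp$. So in Theorem~\ref{thm_main} we may use the resolutions of Lemma~\ref{lem_HB}. Write $\lambda\in\hat P(c)$ as the union of $i$ parts equal to $1$ and a partition $\mu$ with larger parts. Over $\kk$ the complex $K^\mu$ is contractible unless all parts of $\mu$ lie in $\cD$, and in that case its differential is zero. The sum of these $K^\mu$, over the partitions with all parts greater than $d'$ and $|\mu|\le c'$, is $h^{d'}_{c'}\cdot R$. For $i>0$ we have $K^\lambda=(\va\vb)^{2i}\cdot K^\mu\otimes K(\delta)$. Notice also that $[\ell]=0$ implies $q^\ell=\pm1$ and $\gamma_{a+\ell}=\pm\gamma_a$.

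If $n=2m+1$, then $P^{n,\lambda}=\va\vb\cdot K(\gamma_{m+c+1})$. For $i=0$, the number $c$ is zero or a multiple of $\ell$, so this root is $\pm\gamma_{m+1}$. For $i>0$ we use \eqref{eq_koszul}. This proves (\textit{i}).

Let $n=2m$. If $i>0$, then $P^{n,\lambda}$ is the dual of $L^1_N$, which is $(\va\vb)^2\cdot K(\gamma_{m+c+1})$. By \eqref{eq_koszul} these partitions give the terms with $j=i+1\ge2$. Suppose now that $i=0$. If $[m]\ne0$, then no element of $\cD$ divides $m$. So $\rho=1$ and $L_N=K(\delta,\gamma_{m+c+1})$, which proves (\textit{ii}).

If $[m]=0$, then $\ell$ divides $m$ and $c$, and $2d=e_r$ with $r\ge2$. Over $\kk$ we have $\pi_a=0$ for $a\ge2$. Therefore the relevant complex $L_N$ or $L_N^j$ is a direct sum of the following pieces.
\begin{itemize}
\item The span of $\eta_1,\eta_2,\xi_0,\xi_1$, which is always present. Here $\eta_1\mapsto\pm\alpha_t\xi_0-\delta\xi_1$ and $\eta_2\mapsto\pm\gamma_2\cdots\gamma_\ell\,\xi_1$. As $\delta\equiv\alpha_s$ modulo $\alpha_t$, its dual is $(\va\vb)^2\cdot T$.
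\item The span of $\eta_a,\xi_{a-1}$, for $3\le a\le r$. Write $e_{a-1}=2e$, so that $e_a=2pe$. This piece is present when all parts of $\mu$ exceed $e$. Its differential is $H_a=\pm\Pi^{(p-1)e/\ell}$, and $\eta_a$ has degree $2pe$.
\item The span of $\xi_r$ and $1$, which is present when all parts of $\mu$ exceed $d$. Its differential is $G_r=\pm\Pi^{d/\ell}$, and $\xi_r$ has degree $2d$.
\end{itemize}
Dualizing and summing over $|\mu|\le m-1$ gives (\textit{iii}).
\end{proof}

\subsection{Integer coefficients}
Let $\kk=\ZZ$ and $q=1$, and suppose that $\alpha_s,\alpha_t$ are part of a basis of $\hh^*$. Put $\bar R=R/(\alpha_s,\alpha_t)$. For a prime $p$, let $\mathcal P_p(m)$ be the set of partitions $\lambda$ with $|\lambda|<m$ whose parts are powers of $p$, not all equal to $1$. For such a $\lambda$ let $r(\lambda)$ be the number of distinct parts greater than $1$. Let $Z_\lambda$ be $(R/p)\otimes_AP^{2m,\lambda}$, tensored with $K(\delta)$ if $\lambda$ has a part equal to $1$. The last proof splits $Z_\lambda$ explicitly into shifts of $K$, $T$ and the $K(\Pi^i)$ over $R/p$.

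\begin{cor}\label{cor_Z}
For $m\ge1$, the cohomology of $E_{2m}(2m)$ is
\begin{multline*}
\Ext^2_R(R/I_{2m,0}R,R)[-2]\ \oplus\ \bigoplus_{j=2}^m\bar R[-2j](4j)\\
\oplus\ \bigoplus_{p}\bigoplus_{\lambda\in\mathcal P_p(m)}\va^{2\#\lambda}(1+\va^{-1})^{r(\lambda)-1}\vb^{|\lambda|+m_1(\lambda)}\cdot H^\bullet(Z_\lambda).
\end{multline*}
\end{cor}
\begin{proof}
At $q=1$, the element $\phi_d$ with $d\ge2$ is $p$ if $d$ is a power of a prime $p$, and is $1$ otherwise. So only the partitions $(1,\dots,1)$, including the empty one, and those of the sets $\mathcal P_p(m)$ contribute. The Koszul complex on $r$ copies of $p$ is isomorphic to $(1+\va^{-1})^{r-1}\cdot K(p)$, which gives the last sum. The partition with $j-1>0$ parts equal to $1$ gives $\bar R[-2j](4j)$, as in the last proof.

Consider the empty partition. The roots are primes of $R$ dividing neither $\delta$ nor a nonzero integer. So, locally on $\ZZ$, the proof of Lemma~\ref{lem_HB} shows that $R\otimes_AL_{2m}$ resolves $R/I_{2m,0}R$. This ideal contains the coprime elements $m\delta$ and $\gamma_{m+1}\cdots\gamma_{2m}$. Hence the dual complex has cohomology only in degree two.
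\end{proof}

\section{The antispherical category}\label{sec_asph}

\subsection{The complex of morphisms}
In this section the Cartan matrix is arbitrary, the coefficient ring is $\kk=\ZZ[x,y]$, and we ignore the internal grading. Binomial coefficients and the $\phi_d$, for $d\ge2$, now denote the two-colored ones of color $y$. They still satisfy \eqref{eq_fact} and \eqref{eq_chain}; see \cite[\S5.5]{Mal}.

Let $D$ be the $\kk$-algebra with basis $u_{2k}$, for $k\ge0$, and product $u_{2i}u_{2j}=\qbc{i+j}{i}u_{2i+2j}$. Let $\Omega_c$ be the weight $2c$ part of its cobar complex, that is, of the dual of its normalized bar complex. Maltoni shows in \cite[\S5.4]{Mal} that the antispherical Wakimoto sheaves satisfy
\begin{equation}\label{eq_maltoni}
\Homb({}^I\Theta_{-m},\un)\simeq\bigoplus_{c=0}^m\Omega_c[2c-2m].
\end{equation}
His complex $B_c$ is $\Omega_c[2c]$.

\begin{pro}\label{pro_asph}
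We have
\[
\Homb({}^I\Theta_{-m},\un)\simeq\bigoplus_{\epsilon\in\{0,1\}}\ \bigoplus_{c=0}^{m-\epsilon}\ \bigoplus_\mu K^\mu[2c+\epsilon-2m],
\]
where $\mu$ runs through the partitions in $\hat P(c)$ with no part equal to $1$.
\end{pro}
\begin{proof}
Lemma~\ref{lem_gcd} and \S\ref{sec_tate} use only \eqref{eq_fact} and \eqref{eq_chain}. So they apply to $D$, once we omit $\theta=v_0$ and the variables $X_1,Y_2,\xi_0,\eta_1$. We obtain a free resolution of the $D$-module $\kk$ whose reduction modulo $D_+$ is $\bigoplus_\mu(K_\mu\oplus X_2K_\mu)$, the sum being over all partitions without a part $1$. This is homotopy equivalent to the bar complex, compatibly with weights. If the parts of $\mu$ do not divide one another, their cyclotomic polynomials generate the unit ideal by \eqref{eq_chain}, and $K_\mu$ is contractible. Now dualize and use \eqref{eq_maltoni}.
\end{proof}

\begin{rmk}
The complexes $K^\mu$ are the cubes of \cite{Mal}. The cohomology formula in Theorem~5.6.1 of the first arXiv version of that paper needs two corrections.

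First, if $\mu$ has $r\ge1$ distinct parts, that formula places the top cohomology of $K^\mu$ in a degree which is too low by $r-1$. For example, when $m=6$ the group $\kk/(\phi_2,\phi_4)$ lies in degree $4$ and not in degree $3$. This agrees with the position of the corresponding square in the picture of $B_6$ given there.

Secondly, a cube can have cohomology below its top degree. We have $\phi_2=y$, $\phi_4=xy-2$ and $\phi_8=\phi_4^2-2$, so that $\phi_8\in(\phi_2,\phi_4)$. Hence the partition $(8,4,2)$ contributes $\kk/(\phi_2,\phi_4)$ in two consecutive degrees.
\end{rmk}

\end{document}
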